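\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\balpha}{\bm{\alpha}}
\newcommand{\ov}{\overline}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}

\title[Bilinear forms via modular hyperbolas]{Bilinear forms with Kloosterman sums in function fields via modular hyperbolas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{function field, bilinear form, Kloosterman sum, modular hyperbola}
\subjclass[2020]{11T23, 11L05, 11T55}

\begin{document}

\begin{abstract}
We give a short proof of Bagshaw's three bounds for Type-I bilinear forms with Kloosterman sums to an arbitrary modulus $F\in\F_q[T]$. After enlarging the modulus from $F$ to $F\gcd(b,F)$, the solutions of $\ov x+\ov y\equiv b\Mod F$ lie on an ordinary modular hyperbola. All three bounds then follow from two standard estimates for hyperbolas, which we prove. No correlation of Kloosterman sums, explicit evaluation or Gauss sum is needed.
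\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Estimates for bilinear forms with Kloosterman sums are a standard input for moments of $L$-functions and for the distribution of the divisor function in progressions. For \textit{Type-I} forms, where only one variable carries weights, Shparlinski and Zhang \cite{SZ} and Shparlinski \cite{Sh19} reduced such estimates to counting solutions of congruences. Kerr, Shparlinski, Wu and Xi \cite[Theorem~2.1]{KSWX} obtained in this way three bounds valid for every integer modulus. Bagshaw \cite[Theorem~3.4]{Bag} proved the corresponding theorem over $\F_q[T]$, and that theorem is our subject. When both lengths are the square root of the modulus, these results save the power $1/8$ of the modulus. The recent work of Blomer and Pascadi \cite{BP} over the integers allows weights on both variables and saves the power $1/32$.

The proofs in \cite{Bag,KSWX} count small solutions of
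\begin{equation}\label{eq:intro}
\ov x+\ov y\equiv b\Mod F,
\end{equation}
and most of the effort is caused by the $b$ that share a factor with $F$. Both papers estimate a complete sum of products of two Kloosterman sums. In \cite{Bag} this is Lemma~A.14, whose proof has four cases and rests on thirteen earlier lemmas. These include the sign of the quadratic Gauss sum, bounds for Ramanujan sums and for Gauss sums over reduced residues, and the evaluation of Kloosterman sums modulo prime powers. That route gives one of the three bounds. The other two come from separate counting arguments \cite[Lemmas~5.3 and~5.5]{Bag}.

We reduce all three bounds to modular hyperbolas instead. For invertible $b$ it is well known that \eqref{eq:intro} implies $(x-\ov b)(y-\ov b)\equiv\ov b^{\,2}\Mod F$; see \cite[proof of Theorem~2.2]{BS}. Bagshaw also notes, in the proof of \cite[Lemma~5.4]{Bag}, that the Weil--Estermann bound suffices in the coprime case. Our observation is that the general case is no harder if the modulus may grow. Write $G=\gcd(b,F)$. For a suitable unit $\lambda$, the congruence \eqref{eq:intro} implies
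\[
(Gx-\lambda)(Gy-\lambda)\equiv\lambda^2\Mod{FG}.
\]
We now forget that both factors lie in a fixed class modulo $G$. This wastes a factor $q^{\deg G}$. But the theorem only needs an average over $b$, and on average that factor is bounded by the number of divisors of $F$.

This step, Lemma~\ref{lem:lift}, is our contribution. The other arguments are known in substance and are credited where they occur. We include their proofs, so that the only results quoted are the divisor bound and Weil's bound over a finite field. In particular, Appendix~\ref{app} extends Weil's bound to composite moduli without evaluating any sum. The bilinear forms with Gauss sums also studied in \cite{Bag} are not considered here.

\section{Notation}

\subsection{General notation}
Throughout, $q$ is a fixed power of a prime $p$, and $F\in\F_q[T]$ has degree $r\ge1$. We put $\deg0=-\infty$. We write $(x,y)$ for the monic greatest common divisor, $\ov x$ for the inverse of $x$ to the modulus in use, and $\deg_Fx$ for the degree of the remainder of $x$ modulo $F$. A factor $q^{o(r)}$ is a quantity that is $O_{q,\varepsilon}(q^{\varepsilon r})$ for every $\varepsilon>0$, uniformly in the other parameters.

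An \textit{interval} $\cI_m$ of size $q^m$ is a translate of $\{x\in\F_q[T]:\deg x<m\}$. The untranslated interval is called \textit{initial}. For complex weights $\balpha=(\alpha_s)$ we put $\|\balpha\|_2^2=\sum_s|\alpha_s|^2$.

\subsection{Modular congruences}
Following \cite{Bag}, define
\begin{align*}
H_{F,c}(\cI_m,\cI_n)&=\#\{(x,y)\in\cI_m\times\cI_n: xy\equiv c\Mod F\},\\
I_{F,b}(m)&=\#\{(x,y):\deg x,\deg y<m,\ \ov x+\ov y\equiv b\Mod F\},\\
A_{F,a}(m,k)&=\sum_{\deg h<k}I_{F,ah}(m).
\end{align*}
In the second count $x$ and $y$ must be coprime to $F$.

\subsection{Exponential function in function fields}
Let $[\xi]_{-1}$ be the coefficient of $T^{-1}$ when $\xi\in\F_q(T)$ is expanded in powers of $1/T$. Then
\[
e_F(x)=\exp\left(\frac{2\pi i}{p}\operatorname{Tr}_{\F_q/\F_p}[x/F]_{-1}\right)
\]
is an additive character modulo $F$; see \cite{Hayes}.

\section{Main result}

The Kloosterman sums and their Type-I bilinear forms are
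\[
K_F(s,t)=\sum_{\substack{\deg x<r\\(x,F)=1}}e_F(sx+t\ov x)
\]
and
\[
\cK_{F,a}(\balpha;\cI_m,\cI_n)=\sum_{s\in\cI_m}\sum_{t\in\cI_n}\alpha_sK_F(s,at).
\]

\begin{thm}[{\cite[Theorem~3.4]{Bag}}]\label{thm:main}
Let $a\in\F_q[T]$ and $1\le m,n\le r$. Put $D=(a,F)$, $d=\deg D$, $F_0=F/D$, $a_0=a/D$ and
\[
A=A_{F_0,\ov{a_0}}(r-d-n,r-m).
\]
For all intervals $\cI_m,\cI_n$ and all complex weights $\balpha$ on $\cI_m$,
\begin{equation}\label{eq:main}
|\cK_{F,a}(\balpha;\cI_m,\cI_n)|\le\|\balpha\|_2\,q^{n+m/2+d/2}A^{1/2}.
\end{equation}
Moreover,
\begin{subequations}
\begin{align}
A^{1/2}&\le q^{o(r)}\left(q^{r/2-d/2-n/2}+q^{r/2-m/2}+q^{r-d/2-m/2-3n/4}\right),\label{eq:a}\\
A^{1/2}&\le q^{o(r)}\left(q^{r/2-d/2-n/2}+q^{r-d/2-m/2-n}+q^{r-3d/4-m/4-n}\right),\label{eq:b}\\
A^{1/2}&\le q^{o(r)}\left(q^{r/2-d/2-n/2}+q^{r-d/2-m/2-n}+q^{3r/4-d/4-m/2}\right),\label{eq:c}
\end{align}
\end{subequations}
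where $F\nmid a$ in \eqref{eq:b}, and $q$ is odd in \eqref{eq:c}.
\end{thm}

For example, if $d=0$, $m=n=r/2$ and $|\alpha_s|\le1$, the theorem gives $q^{11r/8+o(r)}$, whereas bounding each Kloosterman sum separately gives $q^{3r/2+o(r)}$.

\begin{rem}
The condition $F\nmid a$ is implicit in \cite{Bag}, where $A_{F,a}(m,k)$ is defined only for positive $m$ and $k$. It is necessary in \eqref{eq:b}. Indeed, take $F$ irreducible, $a=0$, initial intervals with $m=n=r$, and $\balpha$ the indicator of $s=0$. The form equals $q^r(q^r-1)$, while \eqref{eq:main} and \eqref{eq:b} would bound it by $q^{3r/2+o(r)}$.
\end{rem}

\section{Preliminaries}

\subsection{Exponential sums over intervals}
For $0\le m\le r$ we have the orthogonality relation
\begin{equation}\label{eq:orth}
\sum_{\deg x<m}e_F(xu)=
\begin{cases}q^m,&\deg_Fu<r-m,\\0,&\text{otherwise}.\end{cases}
\end{equation}
To check it, assume $\deg u<r$. The sum is $q^m$ if the linear form $x\mapsto[xu/F]_{-1}$ vanishes at $1,T,\dots,T^{m-1}$, and is $0$ otherwise. These values are the coefficients of $T^{-1},\dots,T^{-m}$ in $u/F$, so they all vanish exactly when $\deg u-r<-m$.

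\subsection{Divisor bound for polynomials}
A non-zero polynomial of degree $O(r)$ has at most $q^{o(r)}$ divisors \cite[Lemma~1]{CS}. Hence, for $j\in\{1,2\}$ and $k\ge0$,
\begin{equation}\label{eq:gcd}
\sum_{\substack{\deg h_1,\dots,\deg h_j<k\\ \text{not all }h_i=0}}q^{\deg(h_1,\dots,h_j,F)}
\le\sum_{\substack{G\mid F\\ \deg G<k}}q^{\deg G+j(k-\deg G)}\le q^{jk+o(r)}.
\end{equation}

\section{Counting solutions to modular congruences}

\subsection{Hyperbolas}
The first estimate uses an idea of Heath-Brown \cite{HB}, in the form given by Cilleruelo and Garaev \cite[Theorem~1]{CG}. For polynomials, compare \cite[Theorem~4]{CS} and the proof of \cite[Lemma~5.5]{Bag}.

\begin{lem}\label{lem:small}
Let $(c,F)=1$ and $0\le m,n\le r$. If $\cI_m$ is initial, or if $\cI_m=\cI_n$, then
\[
H_{F,c}(\cI_m,\cI_n)\le q^{o(r)}\left(1+q^{m+n/2-r/2}\right).
\]
\end{lem}

\begin{proof}
For some $\mu$, we are counting the solutions of
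\begin{equation}\label{eq:shifted}
(x+\delta\mu)(y+\mu)\equiv c\Mod F,\qquad \deg x<m,\quad\deg y<n,
\end{equation}
where either $\delta=0$, or $\delta=1$ and $m=n$. Put $k=\lfloor(r-n)/2\rfloor$, and choose $u\ne0$ and $v$ with
\[
v\equiv\mu u\Mod F,\qquad\deg u\le k,\qquad\deg v<r-k.
\]
This is possible because it imposes $k$ homogeneous linear conditions on the $k+1$ coefficients of $u$.

For a solution of \eqref{eq:shifted}, the polynomial $w=uxy+v(x+\delta y)$ is congruent to $u(c-\delta\mu^2)$ modulo $F$. Since $k+n\le r-k$, its degree is less than $m+r-k$. So $w$ takes at most $1+q^{m-k}$ values. For each of them,
\[
(ux+\delta v)(uy+v)=uw+\delta v^2.
\]
If the right side is non-zero, the divisor bound leaves $q^{o(r)}$ pairs $(x,y)$. If it is zero, then $x=-\delta v/u$ or $y=-v/u$. This leaves at most two pairs, because $c$ is a unit and so each variable in \eqref{eq:shifted} determines the other.
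\end{proof}

The second estimate is the classical completion argument; see \cite{Sh12}.

\begin{lem}\label{lem:large}
Let $q$ be odd, $(c,F)=1$ and $0\le m\le r$. For every interval $\cI_m$,
\[
H_{F,c}(\cI_m,\cI_m)\le q^{2m-r}+q^{r/2+o(r)}.
\]
\end{lem}

\begin{proof}
Fix $\mu\in\cI_m$. We count the units $x$ modulo $F$ with $\deg_F(x-\mu)<m$ and $\deg_F(c\ov x-\mu)<m$. Detecting both conditions by \eqref{eq:orth} gives
\[
H_{F,c}(\cI_m,\cI_m)=q^{2m-2r}\sum_{\deg s,\deg t<r-m}e_F(-\mu(s+t))K_F(s,ct).
\]
The term $s=t=0$ contributes at most $q^{2m-r}$. By Lemma~\ref{lem:weil} we have $|K_F(s,ct)|\le q^{r/2+\deg(s,t,F)/2+o(r)}$, so by \eqref{eq:gcd} the other terms contribute at most $q^{r/2+o(r)}$.
\end{proof}

\subsection{Sums of inverses}
We now come to the change of modulus.

\begin{lem}\label{lem:lift}
Let $b\in\F_q[T]$, $G=(b,F)$, $g=\deg G$ and $m\ge1$. There are a polynomial $\lambda$ coprime to $FG$ and an interval $\cJ$ of size $q^{m+g}$ such that
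\[
I_{F,b}(m)\le H_{FG,\lambda^2}(\cJ,\cJ).
\]
\end{lem}

\begin{proof}
By the Chinese remainder theorem, the inverse of $b/G$ modulo $F/G$ has a representative $\lambda$ coprime to $F$, and hence to $FG$. Then $\lambda b\equiv G\Mod F$. Multiplying $\ov x+\ov y\equiv b$ by $\lambda xy$ gives
\[
Gxy-\lambda(x+y)\equiv0\Mod F.
\]
Multiplying both this congruence and its modulus by $G$ gives
\[
(Gx-\lambda)(Gy-\lambda)\equiv\lambda^2\Mod{FG}.
\]
Finally, $x\mapsto Gx-\lambda$ maps $\{x:\deg x<m\}$ injectively into the interval $\cJ=\{z-\lambda:\deg z<m+g\}$.
\end{proof}

\begin{lem}\label{lem:average}
Let $(a,F)=1$, $1\le m\le r$ and $k\ge0$. Then
\begin{subequations}
\begin{align}
A_{F,a}(m,k)&\le q^{o(r)}\left(q^m+q^k+q^{3m/2-r/2+k}\right),\label{eq:Aa}\\
A_{F,a}(m,k)&\le q^{o(r)}\left(q^m+q^{2m-r+k}+q^{2m-r/2+k/2}\right),\label{eq:Ab}\\
A_{F,a}(m,k)&\le q^{o(r)}\left(q^m+q^{2m-r+k}+q^{r/2+k}\right),\label{eq:Ac}
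\end{align}
\end{subequations}
where $q$ is odd in \eqref{eq:Ac}.
\end{lem}

\begin{proof}
Apply Lemmas~\ref{lem:small} and~\ref{lem:large} to the hyperbola of Lemma~\ref{lem:lift}, so that $r$ and $m$ become $r+g\le2r$ and $m+g$. With $g=\deg(b,F)$, this yields
\begin{align*}
I_{F,b}(m)&\le q^{g+o(r)}\left(1+q^{3m/2-r/2}\right),\\
I_{F,b}(m)&\le q^{g+o(r)}\left(q^{2m-r}+q^{r/2}\right)\qquad(q\text{ odd}).
\end{align*}
Take $b=ah$, so that $g=\deg(h,F)$, and sum over $h\ne0$ using \eqref{eq:gcd}. Since $I_{F,0}(m)\le q^m$, we obtain \eqref{eq:Aa} and \eqref{eq:Ac}.

For \eqref{eq:Ab}, write $\ov x+\ov y\equiv ah$ as
\[
x\,(h-\ov{ay})\equiv\ov a\Mod F.
\]
If $k\le r$, then for each of the at most $q^m$ values of $y$, Lemma~\ref{lem:small} allows at most $q^{o(r)}(1+q^{m+k/2-r/2})$ pairs $(x,h)$. If $k>r$, then $A_{F,a}(m,k)\le q^{2m+k-r}$, because $x$ and $y$ determine $h$ modulo $F$.
\end{proof}

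\section{Proof of the main result}

\subsection{Proof of \texorpdfstring{\eqref{eq:main}}{the reduction to counting}}
This reduction is the one used in \cite{Bag,KSWX}. Denote the bilinear form by $S$, fix $t_0\in\cI_n$, and let
\[
\cX=\{x:\deg x<r,\ (x,F)=1,\ \deg_F(a\ov x)<r-n\}.
\]
Opening the Kloosterman sums and summing over $t$ by \eqref{eq:orth}, we find
\[
S=q^n\sum_{s\in\cI_m}\alpha_s\sum_{x\in\cX}e_F(at_0\ov x)\,e_F(sx).
\]
The Cauchy--Schwarz inequality and \eqref{eq:orth} then give
\begin{align*}
|S|^2&\le q^{2n}\|\balpha\|_2^2\sum_{x_1,x_2\in\cX}\Big|\sum_{s\in\cI_m}e_F(s(x_1-x_2))\Big|\\
&=q^{2n+m}\|\balpha\|_2^2\,\#\{(x_1,x_2)\in\cX^2:\deg(x_1-x_2)<r-m\}.
\end{align*}
For a pair counted here, put $h=x_1-x_2$, and let $y_1,y_2$ be the remainders of $a_0\ov{x_1}$ and $-a_0\ov{x_2}$ modulo $F_0$. Then $Dy_1,Dy_2$ are the remainders of $a\ov{x_1}$ and $-a\ov{x_2}$ modulo $F$. Therefore
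\[
\deg y_1,\deg y_2<r-d-n,\qquad \ov{y_1}+\ov{y_2}\equiv\ov{a_0}\,h\Mod{F_0},
\]
and the triple $(y_1,y_2,h)$ is counted by $A$. The triple determines $x_1$ modulo $F_0$, and $x_2=x_1-h$, so it arises from at most $q^d$ pairs. Hence $|S|^2\le q^{2n+m+d}\|\balpha\|_2^2A$, which is \eqref{eq:main}.

\subsection{Proof of \texorpdfstring{\eqref{eq:a}--\eqref{eq:c}}{the three bounds}}
If $r-d-n\ge1$, apply Lemma~\ref{lem:average} with
\[
(F_0,\ \ov{a_0},\ r-d,\ r-d-n,\ r-m)\quad\text{in place of}\quad(F,\ a,\ r,\ m,\ k).
\]
On taking square roots, \eqref{eq:Aa}, \eqref{eq:Ab} and \eqref{eq:Ac} become \eqref{eq:a}, \eqref{eq:b} and \eqref{eq:c}.

If $r-d-n\le0$, the only polynomial of degree less than $r-d-n$ is $0$. When $d<r$, it is not invertible modulo $F_0$, and so $A=0$. When $d=r$, the modulus $F_0$ is constant and $A^{1/2}=q^{r/2-m/2}$, which is one of the terms in both \eqref{eq:a} and \eqref{eq:c}. This completes the proof of Theorem~\ref{thm:main}.\qed

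\appendix

\section{Kloosterman sums in function fields}\label{app}

Weil's bound \cite{Weil} states that $|K_P(s,t)|\le2q^{(\deg P)/2}$ when $P$ is irreducible and does not divide both $s$ and $t$. Its extension to composite moduli is classical over the integers \cite{Est}, and is \cite[Lemma~A.13]{Bag} for polynomials. We prove the extension by squaring, which is the usual way to find the absolute value of a Gauss sum. This treats even and odd prime powers together.

\begin{lem}\label{lem:weil}
Let $q$ be odd, and let $\omega(F)$ count the distinct monic irreducible factors of $F$, so that $2^{\omega(F)}\le q^{o(r)}$. For all $s,t\in\F_q[T]$,
\[
|K_F(s,t)|\le2^{\omega(F)}q^{r/2+\deg(s,t,F)/2}.
\]
\end{lem}

\begin{proof}
Scaling $s$ and $t$ by a constant, we may take $F$ monic. If $F=F_1F_2$ and $c_1F_2+c_2F_1=1$, then $(c_i,F_i)=1$, and the Chinese remainder theorem gives
\[
K_F(s,t)=K_{F_1}(c_1s,c_1t)\,K_{F_2}(c_2s,c_2t).
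\]
So let $F=P^j$ with $P$ irreducible, and put $\rho=q^{\deg P}$. For $j=1$ the claim is Weil's bound, or is trivial. Let $j\ge2$. If $P$ divides $s$ and $t$, then $K_F(s,t)=\rho K_{F/P}(s/P,t/P)$ and we use induction on $j$. As $K_F(s,t)=K_F(t,s)$, we may therefore assume $P\nmid t$.

For a unit $z$ modulo $P$, let $S_z$ be the part of $K_F(s,t)$ with $x\equiv z\Mod P$. With all variables taken modulo $F$,
\[
|S_z|^2=\sum_{x\equiv y\equiv z\,(P)}e_F\big((x-y)(s-t\,\ov{xy})\big)
=\sum_{w\equiv z^2\,(P)}\ \sum_{u\equiv0\,(P)}e_F\big(u(s-t\ov w)\big).
\]
Here we substituted $(u,w)=(x-y,xy)$. Both ranges have $\rho^{2j-2}$ elements, so it is enough to check that the substitution is injective. If two pairs have the same image, their sums $\sigma,\sigma'$ satisfy $\sigma^2\equiv u^2+4w\equiv(\sigma')^2\Mod F$. Since $\sigma+\sigma'\equiv4z\Mod P$ is a unit, $\sigma\equiv\sigma'\Mod F$, and the pairs coincide.

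The sum over $u$ equals $\rho^{j-1}$ if $sw\equiv t\Mod{P^{j-1}}$, and vanishes otherwise. This condition forces $sz^2\equiv t\Mod P$, and in particular $P\nmid s$. It can therefore hold for at most two classes $z$, and for at most $\rho$ values of $w$. Thus $|S_z|^2\le\rho^j$ for those classes and $S_z=0$ for the rest, which gives $|K_F(s,t)|\le2\rho^{j/2}$.
\end{proof}

\end{document}
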